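\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\minprob}{\textup{\textsc{min-prob}}}
\DeclareMathOperator{\Man}{Man}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}

\title{How Much Independence Does Smoothed Social Choice Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

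\begin{abstract}
Smoothed analysis offers a way around the Gibbard--Satterthwaite theorem: if $n$ ballots are perturbed independently, then standard voting rules are manipulable with probability only $O(1/\sqrt n)$. Flanigan, Halpern and Psomas asked whether the independence assumption can be relaxed. We answer this for the standard hierarchy of relaxations, in which the noise is only $k$-wise independent, and we do so for all voting rules.

Our main result is a Gibbard--Satterthwaite theorem whose bound does not decay with the number of voters. Take any rule on $m\ge3$ candidates that is $\e$-far from depending on a single voter and from having at most two outcomes. At any fixed noise level, there are a starting profile and $k$-wise independent noise under which the rule is manipulable with probability $\Omega(\mathrm{poly}(\e/m)/k)$. Conversely, every hyperplane rule is manipulable with probability $O(1/\sqrt k)$, and in large elections no anonymous rule that is far from trivial does better. Thus noise circumvents the impossibility if and only if $k\to\infty$. The proof combines an $L_1$ Bernstein inequality for nonnegative polynomials on the cube with a robust form of Harris's inequality. We also answer the same authors' question about Arrow's theorem.
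\end{abstract}

\section{Introduction}

A voting rule turns $n$ rankings of $m$ candidates into a winner. By the Gibbard--Satterthwaite theorem \cite{Gib,Sat}, every rule that has at least three outcomes and is not a dictatorship has a profile on which some voter gains by lying. Smoothed analysis asks whether such profiles survive a little noise. In the models of Xia \cite{Xia20} and of Flanigan, Halpern and Psomas \cite{FHP}, an adversary picks a starting profile, and each ranking in it is then perturbed at random. For essentially every rule in use, the perturbed profile is manipulable with probability $O(1/\sqrt n)$. This is a central positive message of the area: in a large, slightly noisy election, the impossibility hardly matters.

These guarantees assume that all $n$ perturbations are mutually independent. Real voters read the same news and talk to each other, and \cite{FHP} closes by asking whether the assumption can be weakened. The usual way to grade independence is to require it only of every $k$ variables. Under such $k$-wise independent noise, each voter is exactly as noisy as before, and no experiment on $k$ voters can detect any correlation. This gives our first question.

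\medskip
\noindent\textbf{Question 1:} \emph{How much independence do the known smoothed guarantees need?}
\medskip

Some independence is certainly needed. For even $n$, let $n$ coins land in a uniformly random exact tie with probability $1-1/n$, and let them all land on the same random side otherwise. These coins are fair and pairwise independent, yet they almost always tie. So limited independence can defeat a rule that counts votes. But this attack is tailored to counting. A designer who distrusts independence could weight the voters, group them into districts, or let some ballots randomize the threshold applied to the others. The manipulable profiles of such a rule may be rare and have no usable geometry. The more basic question is therefore the following.

\medskip
\noindent\textbf{Question 2:} \emph{Is there any voting rule for which a large electorate makes up for limited independence?}

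\subsection{Results and Contributions}

\paragraph{Question 1.} In Section~\ref{sec:upper} we show that any unbounded amount of independence suffices. Under $k$-wise independent noise, a hyperplane rule can be swayed by $\rho$ voters with probability $O(1/\sqrt k+\rho/\sqrt n)$. Hence the positive results of \cite{FHP} for hyperplane rules, including those for coalitions of size $o(\sqrt n)$, hold whenever $k\to\infty$.

\paragraph{Question 2.} Section~\ref{sec:lower} contains our main result: the answer is no. Every rule that is far from trivial is manipulable with probability $\Omega(1/k)$ under some $k$-wise independent noise, however large $n$ is (Theorem~\ref{thm:main}). We assume neither anonymity, neutrality, monotonicity nor efficiency, and the bound is polynomial in $1/m$ and in the distance from triviality. For anonymous rules we improve the bound to $\Omega(1/\sqrt k)$, which is optimal (Theorem~\ref{thm:anon}). For unrestricted rules we do not determine the exponent of $k$; it lies between $1/2$ and $1$.

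\begin{table}[h]
\centering
\begin{tabular}{rcc}
\toprule
\textbf{Voting rules} & \textbf{Probability of manipulation} & \\
\midrule
every hyperplane rule & $O(1/\sqrt k)$ & Theorem~\ref{thm:upper}\\
every rule far from trivial & $\Omega(1/k)$ & Theorem~\ref{thm:main}\\
every anonymous rule far from trivial, $n$ large & $\Omega(1/\sqrt k)$ & Theorem~\ref{thm:anon}\\
\bottomrule
\end{tabular}
\caption{Worst case over starting profiles and $k$-wise independent noise, for a fixed number of candidates and a fixed noise level. None of the bounds depends on $n$.}
\end{table}

The number of voters in the familiar rate $1/\sqrt n$ is thus a stand-in for the amount of independence. Adding voters without adding independence does not make any nontrivial rule safe.

\paragraph{An extension: Arrow's theorem.} In Section~\ref{sec:discussion} we answer the question of \cite{FHP} about their strengthened Arrow theorem. As stated, it is smoothed-resolved, but by an almost constant rule. Every rule far from trivial violates \textsc{IIA} with constant probability, even under fully independent noise.

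\subsection{Related work}

Smoothed analysis of voting axioms began with Xia \cite{Xia20}, and we use the formulation of \cite{FHP}. Tight rates for coalitional manipulation of common rules are given in \cite{MPR,Xia22}. Xia \cite{Xia22} also lets an adversary rewrite a constant fraction of the ballots after the noise, and shows that many common rules are then manipulable with constant probability. Our adversary must preserve the exact joint law of every $k$ ballots, and our lower bound covers arbitrary rules. Koehler and Mossel \cite{KM} study Arrow's theorem for correlated voters.

Lower bounds for arbitrary rules are known as quantitative Gibbard--Satterthwaite theorems. They were proved for independent uniform ballots by Friedgut, Kalai, Keller and Nisan \cite{FKKN} for three candidates, by Isaksson, Kindler and Mossel \cite{IKM} for neutral rules, and by Mossel and R\'acz \cite{MR} in general, with the bound $\e^{15}/(10^{39}n^{67}m^{166})$. Their bounds on the probability of a manipulable profile vanish as $n$ grows, as they must, so they do not address Question~2. We follow the outline of \cite{FKKN}, which passes from manipulation to dependence on irrelevant alternatives by a correlation inequality, and then applies a quantitative Arrow theorem \cite{Mos,Kel}. We need a different form of the first step, and we carry out both steps for every $m$.

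The behavior of majority and of halfspaces under limited independence is well studied \cite{BGP,DGJSV}, and our positive result is a short argument in that tradition. The duality with polynomials is standard \cite{Baz,BGP}. Lemma~\ref{lem:bernstein} uses the idea of Ben Efraim and Lust-Piquard \cite{BL} of rotating a function on the cube inside a matrix algebra; see \cite{EI} for other Bernstein-type inequalities on the cube. Lemma~\ref{lem:harris} is a semigroup argument in the spirit of Talagrand's boundary inequality \cite{Tal} and its directed version \cite{KMS}. Lemma~\ref{lem:mixing} is a reverse hypercontractive inequality, a tool brought to Arrow's theorem by Mossel \cite{Mos} and developed in \cite{MOS}.

\section{Model}\label{sec:model}

\noindent\textbf{Rankings and rules.} There are $n$ voters and a set $M$ of $m\ge3$ candidates. A ranking is a bijection $[m]\to M$, and $\cL$ is the set of rankings. A voting rule is a map $R:\cL^n\to M$. It is \emph{anonymous} if it is invariant under permuting the voters. A profile $x\in\cL^n$ is \emph{manipulable} if some voter $i$ can change her ballot so as to elect a candidate that $x_i$ ranks above $R(x)$.

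A \emph{hyperplane rule} \cite{MPR} is determined by the signs (positive, zero or negative) of $\ell$ sums $\sum_i \alpha(x_i)$, for nonconstant functions $\alpha:\cL\to\R$. Such a rule may return a set of tied winners. It is \emph{decisive} if it returns one winner whenever none of the sums is zero. Scoring rules, \textsc{Minimax}, \textsc{Kemeny-Young} and \textsc{Copeland} are hyperplane rules, with or without lexicographic tie-breaking.

\medskip
\noindent\textbf{Trivial rules.} Rules with two outcomes, and rules that consult one voter, can be strategyproof. As in \cite{IKM,MR}, we exclude their neighborhoods.

\begin{definition}[far from trivial]
A rule is \emph{trivial} if it depends on only one voter or takes at most two values. It is \emph{$\e$-far from trivial} if it differs from every trivial rule on at least an $\e$ fraction of all profiles.
\end{definition}

For example, \textsc{Plurality} with lexicographic tie-breaking is $\frac14$-far from trivial for large $n$.

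\subsection{Smoothed model with limited independence}

A \emph{noise distribution} $\cS$ is a distribution over permutations of $[m]$, and $\minprob(\cS)$ is the least probability it gives to a permutation. Given a starting profile $\bpi$ and permutations $\sigma_1,\dots,\sigma_n$, voter $i$ casts the ballot $x_i=\pi_i\circ\sigma_i$. In \cite{FHP} the $\sigma_i$ are independent draws from $\cS$. We relax this and change nothing else.

\begin{definition}[$k$-wise independent noise]
Let $1\le k\le n$. A joint law of $(\sigma_1,\dots,\sigma_n)$ is \emph{$k$-wise independent $\cS$-noise} if every $k$ of the $\sigma_i$ are independent, each with law $\cS$. We write $\Man_k(R,\cS)$ for the maximum, over starting profiles and such laws, of the probability that $x$ is manipulable under $R$.
\end{definition}

Except in Theorem~\ref{thm:arrow}, we assume $\minprob(\cS)>0$, as the general results of \cite{FHP} do. A sequence of rules \emph{smoothed-satisfies} \textsc{Strategyproofness} under $k(n)$-wise independent $\cS$-noise if $\Man_{k(n)}\to0$. The letter $C$ denotes an absolute constant, which may change between statements.

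\section{Unbounded independence is sufficient}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $R$ be a hyperplane rule defined by $\ell$ sums, and let $\rho\ge0$. For every starting profile and every $k$-wise independent $\cS$-noise, the probability that some $\rho$ voters can change the outcome, by changing or withdrawing their ballots, is at most
\[
\frac{C\ell}{\sqrt{\minprob(\cS)}}\left(\frac1{\sqrt k}+\frac{\rho}{\sqrt n}\right).
\]
If $R$ is decisive, the same bound with $\rho=0$ holds for the probability of a tie.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. Each sum has the same first $k$ moments as under full independence. These moments determine its characteristic function up to frequency about $\sqrt{k/n}$, which is enough to control the mass of short intervals. The theorem covers \textsc{Resolvability} and the group versions of \textsc{Strategyproofness}, \textsc{Participation} and \textsc{Monotonicity} studied in \cite{FHP}.

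\section{Unbounded independence is necessary for every rule}\label{sec:lower}

\begin{theorem}[main theorem]\label{thm:main}
There is an absolute constant $C$ such that for all $m\ge3$, all $1\le k\le n$, all $\cS$, and every rule $R$ that is $\e$-far from trivial,
\[
\Man_k(R,\cS)\ \ge\ \Big(\frac{\e}{m}\Big)^{C}\cdot\frac{m!\,\minprob(\cS)}{k}.
\]
\end{theorem}

The factor $m!\,\minprob(\cS)$ is the weight of the uniform component of $\cS$. The rates of \cite{FHP} are suprema over all noise levels up to uniform noise, so for those rates this factor is $1$.

\begin{theorem}[anonymous rules]\label{thm:anon}
If $R$ is also anonymous and $n\ge n_0(k,m,\e,\cS)$, then
\[
\Man_k(R,\cS)\ \ge\ \Big(\frac{\e}{m}\Big)^{C}\cdot\frac{\minprob(\cS)}{m!\,\sqrt k}.
\]
\end{theorem}

Together with Theorem~\ref{thm:upper} applied to \textsc{Plurality}, these give the following.

\begin{corollary}
Fix $m\ge3$, $\cS$ and $\e\in(0,\frac14]$. There is a sequence of rules, $\e$-far from trivial for large $n$, that smoothed-satisfies \textsc{Strategyproofness} under $k(n)$-wise independent $\cS$-noise if and only if $k(n)\to\infty$. For fixed $k$ and large $n$, the least value of $\Man_k$ among anonymous rules that are $\e$-far from trivial is $\Theta(1/\sqrt k)$.
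\end{corollary}

We do not construct the noise explicitly. If no bad noise exists, then by duality the manipulable profiles lie under a nonnegative polynomial of degree $k$ with small mean. Such a polynomial has a small gradient, however many variables it has (Section~\ref{sec:poly}). We use it as a cutoff that erases the manipulations, which shows that the events ``$a$ wins'' and ``$b$ wins'' are almost positively correlated given the voters' preferences between $a$ and $b$ (Sections~\ref{sec:harris} and~\ref{sec:reduction}). These events are disjoint, so one of them is nearly ruled out by those preferences alone. An Arrow-type theorem then makes the rule nearly trivial (Section~\ref{sec:arrow}).

The two halves of the argument meet in a quantity from \cite{FKKN}. For a uniformly random profile $x$, let $x^{ab}$ record each voter's preference between $a$ and $b$, and put
\[
D_{ab}(R)=\E\Big[\Pr\big[R(x)=a\mid x^{ab}\big]\cdot\Pr\big[R(x)=b\mid x^{ab}\big]\Big].
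\]

\subsection{Nonnegative polynomials have small gradients}\label{sec:poly}

In this subsection and the next, $\omega$ is uniform on a cube $\{\pm1\}^N$, and $\omega^j$ is $\omega$ with coordinate $j$ flipped. We write $\partial_jF$ for half the difference between the values of $F$ at $\omega_j=1$ and at $\omega_j=-1$, and $t_-=\max(-t,0)$. A \emph{weight field} is a family of functions $w_j\ge0$ such that $w_j$ does not depend on $\omega_j$ and $\sum_jw_j(\omega)^2\le1$ for every $\omega$. Taking suprema over weight fields, define
\[
\Gamma(F)=\sup_w\sum_j\E\big[w_j\,|\partial_jF|\big],\qquad
\Gamma^-(F)=\sup_w\sum_j\E\big[w_j\,(\partial_jF)_-\big].
\]
For $B\subseteq\{\pm1\}^N$, define its \emph{capacity} by
\[
\capa(B)=\inf\big\{\E p+\Gamma(p)\ :\ p\ge\one_B\big\}.
\]
Taking $p=1$ shows that $\capa(B)\le1$. Let $\beta_k(B)$ be the largest probability of $B$ under a law in which any set of at most $k$ coordinates is uniform. Linear programming duality gives
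\begin{equation}\label{eq:dual}
\beta_k(B)=\min\big\{\E p\ :\ p\ge\one_B,\ \deg p\le k\big\}.
\end{equation}

\begin{lemma}\label{lem:bernstein}
If $p\ge0$ on the cube and $\deg p\le k$, then $\Gamma(p)\le k\,\E p$. Consequently, $\capa(B)\le(k+1)\beta_k(B)$ for every $B$.
\end{lemma}

\begin{proof}
We use matrices indexed by the cube. Let $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $Z_j,X_j$ be these matrices acting on the $j$th tensor factor. The diagonal matrix with entries $p(\omega)$ is $A=\sum_{|S|\le k}\hat p(S)\prod_{j\in S}Z_j$. Let $U_\theta$ be the $N$th tensor power of the plane rotation by $\theta/2$. Then
\[
A(\theta):=U_\theta AU_\theta^{T}=\sum_{|S|\le k}\hat p(S)\prod_{j\in S}(Z_j\cos\theta+X_j\sin\theta)
\]
is a positive semidefinite trigonometric polynomial of degree at most $k$. The matrix $A'(0)$ has entry $\partial_jp(\omega)$ at $(\omega,\omega^j)$ and zeros elsewhere, and $A'(\theta)=U_\theta A'(0)U_\theta^T$.

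The matrix Fej\'er--Riesz theorem \cite{Ros} states that a positive semidefinite trigonometric polynomial of degree at most $k$ equals $P(\theta)P(\theta)^*$ for some $P(\theta)=\sum_{l=0}^ke^{il\theta}P_l$. Multiplying by a scalar phase, we may instead take $P(\theta)=\sum_{l=0}^ke^{i(l-k/2)\theta}P_l$. By Parseval's identity in the Frobenius norm,
\begin{equation}\label{eq:parseval}
\frac1{2\pi}\int_0^{2\pi}\|P'(\theta)\|^2\,d\theta\le\frac{k^2}4\sum_l\|P_l\|^2=\frac{k^2}4\tr A .
\end{equation}

Fix a weight field $w$. Let $L$ be the symmetric matrix with entry $w_j(\omega)\operatorname{sign}\partial_jp(\omega)$ at $(\omega,\omega^j)$ and zeros elsewhere, and let $L_\theta=U_\theta LU_\theta^T$. Then
\[
\|L_\theta P(\theta)\|^2=\tr(LAL)\le\sum_\omega p(\omega)\sum_jw_j(\omega)^2\le\tr A .
\]
Therefore, for every $\theta$,
\[
\sum_{\omega,j}w_j(\omega)|\partial_jp(\omega)|=\tr\big(L_\theta A'(\theta)\big)
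=2\operatorname{Re}\tr\big(P(\theta)^*L_\theta P'(\theta)\big)\le2\sqrt{\tr A}\;\|P'(\theta)\| .
\]
Averaging over $\theta$ and using \eqref{eq:parseval} bounds the left side by $k\tr A$. Dividing by $2^N$ proves the first claim. The second follows from \eqref{eq:dual}.
\end{proof}

Symmetry improves $k$ to $\sqrt k$. We prove the next lemma in Appendix~\ref{app:sym}.

\begin{lemma}\label{lem:sym}
For each $k$ there is an $N_0(k)$ with the following property. Suppose the coordinates are partitioned into at most $K$ classes, each of size at least $N_0(k)$, and $B$ is invariant under permutations within classes. Then $\capa(B)\le4K\sqrt k\,\beta_k(B)$.
\end{lemma}

\subsection{A robust Harris inequality}\label{sec:harris}

Harris's inequality says that increasing functions are nonnegatively correlated. We show that it tolerates exceptions on a set of small capacity. Say that $B$ \emph{covers} $F:\{\pm1\}^N\to\{0,1\}$ if it contains at least one endpoint of every edge along which $F$ decreases as the coordinate goes from $-1$ to $1$.

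\begin{lemma}\label{lem:harris}
If $B$ covers $F$ and $B'$ covers $G$, then $\Cov(F,G)\ge-\capa(B)-\capa(B')$.
\end{lemma}

\begin{proof}
We first show that for all $f,g:\{\pm1\}^N\to[0,1]$,
\begin{equation}\label{eq:cov}
-\Cov(f,g)\le\Gamma^-(f)+\Gamma^-(g).
\end{equation}
For $0\le s<1$, let $T_sf(\omega)=\E f(\eta)$, where the $\eta_j\in\{\pm1\}$ are independent with means $s\omega_j$. Comparing Fourier expansions gives
\[
\Cov(f,g)=\int_0^12s\sum_j\E\big[T_s\partial_jf\cdot T_s\partial_jg\big]\,ds .
\]
The variables $\eta_j-s\omega_j$ are orthogonal with variance $1-s^2$, and $\E[g(\eta)(\eta_j-s\omega_j)]=(1-s^2)T_s\partial_jg(\omega)$. Since $g(\eta)$ has variance at most $\frac14$, Bessel's inequality gives $\sum_j(T_s\partial_jg(\omega))^2\le\frac1{4(1-s^2)}$ at every $\omega$. By Jensen's inequality, $w_j=2\sqrt{1-s^2}\;T_s|T_s\partial_jg|$ is a weight field. Using $(T_sh)_-\le T_s(h_-)$ and the self-adjointness of $T_s$,
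\[
\sum_j\E\big[(T_s\partial_jf)_-\,|T_s\partial_jg|\big]\le\sum_j\E\big[(\partial_jf)_-\,T_s|T_s\partial_jg|\big]\le\frac{\Gamma^-(f)}{2\sqrt{1-s^2}} .
\]
The same holds with $f$ and $g$ exchanged. Now \eqref{eq:cov} follows from $-uv\le u_-|v|+|u|v_-$ and $\int_0^1s(1-s^2)^{-1/2}ds=1$.

Next take any $p\ge\one_B$, and put $\psi=\min(p,1)$ and $f=F\cdot(1-\psi)$. Consider an edge with lower endpoint $u$ and upper endpoint $v$. We claim that $f(u)-f(v)\le|\psi(u)-\psi(v)|$. This is clear if $F(u)=0$ or if $F(u)=F(v)=1$. Otherwise $F$ decreases along the edge, so $\psi(u)=1$ or $\psi(v)=1$, and $f(u)-f(v)=1-\psi(u)$ satisfies the claim in both cases. Hence $\Gamma^-(f)\le\Gamma(\psi)\le\Gamma(p)$.

Define $g$ in the same way from $G$ and any $p'\ge\one_{B'}$. We have $\E FG\ge\E fg$ and $\E F\,\E G\le\E f\,\E g+\E p+\E p'$. So \eqref{eq:cov} gives
\[
-\Cov(F,G)\le\E p+\Gamma(p)+\E p'+\Gamma(p').
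\]
Taking infima over $p$ and $p'$ completes the proof.
\end{proof}

We will use the following consequence. The function $G^\dagger(\omega)=1-G(-\omega)$ is covered by $-B'$, which has the same capacity as $B'$. Therefore
\begin{equation}\label{eq:odd}
\begin{split}
\tfrac12\E\big[(F(\omega)-F(-\omega))(G(\omega)-G(-\omega))\big]&=\Cov(F,G)+\Cov(F,G^\dagger)\\
&\ge-2\capa(B)-2\capa(B').
\end{split}
\end{equation}

\subsection{From cubes to elections}\label{sec:reduction}

Say that a ranking $\pi'$ \emph{improves $a$} relative to $\pi$ if every candidate below $a$ in $\pi$ is also below $a$ in $\pi'$. The following observation is classical \cite{MS}.

\begin{lemma}\label{lem:maskin}
Suppose $x$ and $y$ differ only at voter $i$, and $y_i$ improves $a$ relative to $x_i$. If $R(x)=a\ne R(y)$, then $x$ or $y$ is manipulable.
\end{lemma}

\begin{proof}
If $x_i$ ranks $R(y)$ above $a$, then $i$ can manipulate at $x$. Otherwise $y_i$ ranks $R(y)$ below $a$, and $i$ can manipulate at $y$.
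\end{proof}

\noindent\textbf{Coordinates.} Fix $a\ne b$ and list the other candidates as $c_3,\dots,c_m$. Encode a ranking by its order on $\{a,b\}$ together with $(t_3,\dots,t_m)$, where $t_l\in[l]$ is the position of $c_l$ among $a,b,c_3,\dots,c_l$. This is a bijection, so the coordinates of a uniform ranking are independent and uniform.

\emph{Increasing any one $t_l$ improves both $a$ and $b$.} Indeed, the set of positions occupied by $a,b,c_3,\dots,c_l$, and the positions of all later candidates, are determined by $t_{l+1},\dots,t_m$. So increasing $t_l$ by one exchanges $c_l$ with the next of $a,b,c_3,\dots,c_{l-1}$ below it, and moves nobody else. If that candidate is $a$, then $a$ moves up and stays above everyone it was above. If not, both exchanged candidates lie on the same side of $a$, and the set below $a$ is unchanged. The same holds for $b$.

\medskip
\noindent\textbf{Random cubes of profiles.} Let $r=\lceil1/(m!\,\minprob(\cS))\rceil$. For $l\in\{3,\dots,m\}$, define a random object $Q_l$ by treating the voters independently as follows. With probability $1-1/r$, a voter is \emph{inactive} and receives a uniform ranking. Otherwise she is \emph{active}. In that case we draw all her coordinates except $t_l$ uniformly, and draw two independent uniform values for $t_l$. The smaller value gives a ranking $q_i^-$ and the larger gives $q_i^+$; the two may coincide. A fair choice between them is a uniform ranking.

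A vector $\omega$ of signs for the active voters selects a profile $Q_l(\omega)$. Let $B(Q_l)$ be the set of $\omega$ for which this profile is manipulable. By Lemma~\ref{lem:maskin}, $B(Q_l)$ covers both $\one[R(Q_l(\omega))=a]$ and $\one[R(Q_l(\omega))=b]$.

\begin{lemma}\label{lem:blocks}
$\displaystyle D_{ab}(R)\le4r\sum_{l=3}^m\E\capa(B(Q_l))$.
\end{lemma}

\begin{proof}
Give each voter an independent uniform label in $[r]$. Condition on the labels and on $x^{ab}$. The remaining coordinates split into $(m-2)r$ independent blocks $Y_1,Y_2,\dots$, one for each $l$ and each label. A block consists of the coordinates $t_l$ of all voters with that label.

Let $F=\one[R=a]$ and $G=\one[R=b]$. Since $FG=0$, we have $\E F\,\E G=-\Cov(F,G)$. So $D_{ab}(R)$ is the average of $-\Cov(F,G)$ over the conditioning. Let $Y'$ be an independent copy of $Y$. Orthogonality of martingale differences gives
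\[
\Cov(F,G)=\sum_h\E\,\Cov_{Y_h}\big(F(Y_{<h},Y_h,Y_{>h}),\ G(Y_{<h},Y_h,Y'_{>h})\big).
\]
Fix a block $h$, with index $l$, and fix all arguments other than $Y_h$. The inner covariance equals $\frac12\E[(F(U)-F(V))(G(U)-G(V))]$, where $U,V$ are independent copies of $Y_h$. Condition also on the unordered pair $\{U_i,V_i\}$ for each voter $i$ in the block. Then $U$ and $V$ are antipodal uniform points $\omega$ and $-\omega$ of a cube, with $+1$ denoting the larger value.

On this cube, $F$ is evaluated on a cube of profiles $Q$, and $G$ on a cube of profiles $Q'$. Once all conditioning is removed, each of $Q$ and $Q'$ has the law of $Q_l$. By \eqref{eq:odd}, block $h$ contributes at most $4\,\E\capa(B(Q_l))$ to $D_{ab}(R)$. There are $r$ blocks for each $l$.
\end{proof}

\begin{lemma}\label{lem:realize}
For each $l$, we have $\E\,\beta_k(B(Q_l))\le\Man_k(R,\cS)$.
\end{lemma}

\begin{proof}
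By the choice of $r$, we can write $\cS=\frac1r\,\mathrm{Unif}+(1-\frac1r)\cS'$ for some distribution $\cS'$. Draw a uniform starting profile $\bpi$, and treat the voters independently. With probability $1/r$, make voter $i$ active and give her a pair $(q_i^-,q_i^+)$ as above, independently of $\pi_i$. Otherwise give her the ranking $\pi_i\circ\sigma$ with $\sigma\sim\cS'$. Averaged over $\bpi$, the resulting cube $Q$ has the law of $Q_l$.

Given $\bpi$ and $Q$, draw $\omega$ from a law attaining $\beta_k(B(Q))$, and let $x=Q(\omega)$. Any $k$ of the signs are independent and fair given $\bpi$ and $Q$. Hence, given $\bpi$, any $k$ ballots have the joint law they would have under fully independent signs. That law is the one produced by independent $\cS$-noise. So for every $\bpi$ we have defined $k$-wise independent $\cS$-noise. The probability that $x$ is manipulable, averaged over $\bpi$, is $\E\,\beta_k(B(Q_l))$.
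\end{proof}

\subsection{Nontrivial rules depend on irrelevant alternatives}\label{sec:arrow}

\begin{proposition}\label{prop:arrow}
If $R$ is $\e$-far from trivial, then $D_{ab}(R)\ge(\e/m)^C$ for some $a\ne b$.
\end{proposition}

For $m=3$ this is due to \cite{FKKN}. We rely on the following form of Arrow's theorem.

\begin{theorem}[Keller \cite{Kel}, with the classification in Mossel \cite{Mos}]\label{thm:keller}
There is an absolute constant $c_0\in(0,1]$ such that the following holds for all $\xi>0$. Orient each pair of three candidates by a function of the voters' preferences on that pair. Suppose the resulting tournament is cyclic with probability at most $c_0\xi^3$ on a uniform profile. Then it agrees with probability at least $1-\xi$ with a rule of one of these kinds: a fixed voter's ranking, its reverse, or a rule that always puts a fixed candidate first or always puts a fixed candidate last.
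\end{theorem}

With more than three candidates, a cycle on a triple is harmless if a fourth candidate wins. To rule this out we use a mixing inequality, proved in Appendix~\ref{app:mixing}. Generate a uniform profile by letting each voter rank the candidates in decreasing order of independent uniform utilities in $[0,1]$. Let $u\in[0,1]^n$ list the utilities of $a$, and let $o$ list the voters' orders on a triple $\{a,b,c\}$. For $\varphi\ge0$ and $q\ne0$, write $\|\varphi\|_q=(\E\varphi^q)^{1/q}$.

\begin{lemma}\label{lem:mixing}
There is an absolute constant $\tau\in(0,\frac14]$ such that $\E[\varphi(u)g(o)]\ge\|\varphi\|_\tau\|g\|_\tau$ for all $n$ and all bounded measurable $\varphi,g\ge0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:arrow}]
Say that $a$ \emph{beats} $b$ at $x$ if $\Pr[R=a\mid x^{ab}]>\Pr[R=b\mid x^{ab}]$, breaking equality by a fixed order. The probability that one of $a,b$ is elected and is beaten by the other is the expected minimum of these two conditional probabilities. This is at most $\sqrt{D_{ab}(R)}$. So $R(x)$ beats every other candidate, except with probability at most
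\[
\eta:=m^2\max_{a\ne b}\sqrt{D_{ab}(R)} .
\]
Put $\gamma=\e/(2m)$, $\xi=\e/(8m^2)$ and $\zeta=c_0\xi^3$. It suffices to show that $\eta\ge(\zeta\gamma/2)^{1/\tau}$. Suppose not. Then in particular $\eta<\gamma/2$.

Let $W$ be the set of candidates elected with probability at least $\gamma$. The winner lies outside $W$ with probability at most $\e/2$. Since $R$ is $\e$-far from two-valued rules, $|W|\ge3$.

Take distinct $a,b,c\in W$. Let $\mathcal C$ be the event that they form a cycle, and let $\mathcal E$ be the event that $a$ beats every candidate outside the triple. Then $\Pr[\mathcal E]\ge\gamma-\eta\ge\gamma/2$. On $\mathcal C\cap\mathcal E$ no candidate beats all the others, so this event has probability at most $\eta$.

Given $u$, the event $\mathcal C$ depends on the utilities of $b$ and $c$, while $\mathcal E$ depends on those of the outside candidates. So they are conditionally independent. Apply Lemma~\ref{lem:mixing} with $\varphi=\Pr[\mathcal E\mid u]$ and $g=\one_{\mathcal C}$. Since $\varphi^\tau\ge\varphi$, we get
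\[
\eta\ge\Pr[\mathcal C\cap\mathcal E]\ge\big(\Pr[\mathcal E]\Pr[\mathcal C]\big)^{1/\tau}.
\]
Hence $\Pr[\mathcal C]\le\zeta$, and Theorem~\ref{thm:keller} applies to the triple.

If the approximating rule always put a fixed candidate first, or always last, then some member of the triple would be elected with probability at most $\xi+\eta<\gamma$. This contradicts the definition of $W$. So, except with probability $\xi$, the tournament on the triple follows one voter, either directly or in reverse.

Two distinct choices of voter and direction disagree on a given pair with probability at least $\frac12>2\xi$. Thus triples sharing a pair make the same choice. Any two triples in $W$ are linked by a chain of triples sharing pairs, so a single voter and direction serve all of $W$. It follows that $R$ elects that voter's favorite in $W$ (or, for the reverse direction, her least favorite in $W$), except with probability $\e/2+\eta+m^2\xi<\e$. This contradicts the assumption that $R$ is $\e$-far from trivial.
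\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $a,b$ by Proposition~\ref{prop:arrow}. Lemmas~\ref{lem:blocks}, \ref{lem:bernstein} and~\ref{lem:realize} give
\[
(\e/m)^C\le D_{ab}(R)\le4r(m-2)(k+1)\Man_k(R,\cS).
\]
Now use $r\le2/(m!\,\minprob(\cS))$, and increase $C$ to absorb the factor $16m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anon}]
Group the active voters of $Q_l$ by their pair $(q_i^-,q_i^+)$. There are at most $(m!)^2$ classes. Since $R$ is anonymous, $B(Q_l)$ is invariant under permutations within classes. Each voter joins each possible class independently, with a positive probability depending only on $m$, $l$, $r$ and the class. So every nonempty class has size at least $N_0(k)$, except with probability $o(1)$ as $n\to\infty$, uniformly in $R$.

Apply Lemma~\ref{lem:sym} outside the exceptional event, and $\capa\le1$ on it. Proposition~\ref{prop:arrow} and Lemmas~\ref{lem:blocks} and~\ref{lem:realize} give
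\[
(\e/m)^C\le4r(m-2)\Big(4(m!)^2\sqrt k\,\Man_k(R,\cS)+o(1)\Big).
\]
For large $n$, the $o(1)$ term contributes at most half of the left side. Rearranging and increasing $C$ proves the claim.
\end{proof}

\section{Discussion}\label{sec:discussion}

Our results support smoothed analysis in one respect and limit it in another. The known guarantees use very little of the independence they assume, since any $k\to\infty$ will do. But they cannot be freed of it by better design, and among anonymous rules the ones already in use have the best possible dependence on $k$. For a large fixed $k$, the manipulation probability of \textsc{Plurality} stays away from both $0$ and $1$. \textsc{Strategyproofness} is then neither smoothed-satisfied nor smoothed-violated, a possibility that \cite{FHP} noted but did not encounter.

\medskip
\noindent\textbf{Extension: smoothed analysis of Arrow's theorem.} In \cite{FHP}, a profile $x$ violates \textsc{IIA} if there is a profile $y$ with $R(y)=b\ne a=R(x)$ and $y^{ab}=x^{ab}$. It satisfies \textsc{Local Non-Dictatorship} if every voter has a ballot whose first choice would not win. \textsc{Unanimity} requires a common first choice to win. That paper asks whether one rule can smoothed-satisfy all three axioms under independent noise.

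The literal answer is yes. Elect a default candidate $d$ unless all voters share a first choice, in which case elect that choice. \textsc{Unanimity} always holds. A violation of \textsc{IIA} requires all voters to prefer some one candidate to $d$. A violation of \textsc{Local Non-Dictatorship} requires $n-1$ voters to share a first choice. Each has probability at most $nm(1-\minprob(\cS))^{n-1}$.

This rule is almost constant, and every solution must be similarly degenerate.

\begin{theorem}\label{thm:arrow}
Let $R$ be $\e$-far from trivial, and let $\cS$ be any noise distribution, possibly with $\minprob(\cS)=0$. There is a starting profile from which independent $\cS$-noise produces a violation of \textsc{IIA} with probability at least $(\e/m)^C$.
\end{theorem}

\begin{proof}
The quantity $D_{ab}(R)$ equals $\Pr[R(x)=a,\,R(y)=b]$, where $x$ is uniform and $y$ is uniform subject to $y^{ab}=x^{ab}$. On this event $x$ violates \textsc{IIA}. By Proposition~\ref{prop:arrow}, at least an $(\e/m)^C$ fraction of profiles are violations. A uniform starting profile remains uniform after independent noise, so some starting profile does at least as well as this average.
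\end{proof}

\noindent\textbf{Future work: the exponent for unrestricted rules.} We do not know whether a non-anonymous rule can beat $1/\sqrt k$. Our proof shows that none can if Lemma~\ref{lem:bernstein} holds with $O(\sqrt k)$ in place of $k$. It would also be interesting to treat other kinds of dependence, such as an adversary who chooses each starting ranking after seeing the earlier ballots.

\vspace{-3.2em}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\appendix

\section{Supplemental Materials from Section~\ref{sec:upper}}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Write $\lambda=\minprob(\cS)$, and assume $k\ge2$, since otherwise the bound is trivial. Consider one of the $\ell$ sums. If $\alpha$ is everywhere positive or everywhere negative, the sign of the sum is fixed and we ignore it. Otherwise scale it so that $\max\alpha-\min\alpha=1$; then $|\alpha|\le1$. Changing or withdrawing $\rho$ ballots moves the sum by at most $\rho$. By a union bound, it suffices to bound $\Pr[|\sum_i\alpha(x_i)|\le\rho]$.

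Let $Z$ be the sum minus its mean, and let $Z_0$ be the same variable under fully independent noise. Each $\alpha(x_i)$ takes each of its two extreme values with probability at least $\lambda$, so its variance is at least $\lambda/2$. Using $1-\cos s\ge s^2/3$ for $|s|\le1$, we get $|\E e^{it\alpha(x_v)}|^2\le1-\lambda t^2/3$ for every voter $v$ and $|t|\le1$. Hence
\[
|\E e^{itZ_0}|\le e^{-n\lambda t^2/6}\qquad(|t|\le1).
\]
Let $j$ be the largest even integer with $j\le k$. The variables $Z$ and $Z_0$ have the same moments up to order $j$. By Hoeffding's lemma with $s=\sqrt{j/n}$,
\[
\frac{\E Z_0^j}{j!}\le\frac{\E\cosh(sZ_0)}{s^j}\le e^{j/8}(n/j)^{j/2}.
\]
So for $|t|\le\frac13\sqrt{j/n}$, Taylor's theorem gives $|\E e^{itZ}-\E e^{itZ_0}|\le2|t|^j\,\E Z_0^j/j!\le2\cdot2^{-j}$.

Esseen's inequality \cite{Ess} states that for every real random variable $Z$ and every $T>0$,
\[
\sup_z\Pr\big[|Z-z|\le1/T\big]\le\frac CT\int_{-T}^T|\E e^{itZ}|\,dt .
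\]
Take $T=\min\{1/\rho,\frac13\sqrt{j/n}\}$. The probability in question is then at most a constant times
\[
\frac1{T\sqrt{n\lambda}}+2^{-j}\le\frac1{\sqrt\lambda}\Big(\frac\rho{\sqrt n}+\frac3{\sqrt j}\Big)+2^{-j},
\]
which gives the stated bound. A decisive rule ties only if some sum is zero, which is the case $\rho=0$. \qed

\section{Supplemental Materials from Section~\ref{sec:lower}}

\subsection{Proof of Lemma~\ref{lem:sym}}\label{app:sym}

We first prove a one-dimensional estimate. For $N\ge N_0(k)$ and $s\sim\mathrm{Bin}(N,\frac12)$, every polynomial $P$ of degree at most $k$ that is nonnegative on $\{0,\dots,N\}$ satisfies
\begin{equation}\label{eq:oned}
\frac{\sqrt N}2\,\E\big[|P(s+1)-P(s)|+|P(s)-P(s-1)|\big]\le3\sqrt k\;\E P(s).
\end{equation}
Suppose this fails for polynomials $P_N$ along a sequence $N\to\infty$. Put $h_N(z)=P_N((N+z\sqrt N)/2)$, scaled so that its coefficient vector has norm one. Along a subsequence, $h_N$ converges to a nonzero polynomial $h$. The grids on which $h_N\ge0$ become dense in $\R$, so $h\ge0$ everywhere. The variable $(2s-N)/\sqrt N$ converges to a standard Gaussian $z$ in law and in all moments. Passing to the limit gives $2\,\E|h'(z)|\ge3\sqrt k\,\E h(z)$.

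On the other hand, $h=|q|^2$ for a complex polynomial $q$ of degree at most $k/2$. The Hermite expansion gives $\E|q'|^2\le\frac k2\E|q|^2$. So $\E|h'|\le2\,\E|qq'|\le\sqrt{2k}\,\E h$. Since $\E h>0$ and $2\sqrt2<3$, this is a contradiction, and \eqref{eq:oned} holds.

Now let $p$ attain the minimum in \eqref{eq:dual}. By averaging, we may assume that $p$ is invariant under permutations within classes. Fix a class of size $N$, and fix all coordinates outside it. Then $p=P(s)$, where $s$ counts the $+1$'s in the class and $\deg P\le k$. For $j$ in the class, $|\partial_jp|$ is either $\frac12|P(s+1)-P(s)|$ or $\frac12|P(s)-P(s-1)|$. Any weight field has $\sum_jw_j\le\sqrt N$ over the class. By \eqref{eq:oned}, the class contributes at most $3\sqrt k\,\E p$ to $\Gamma(p)$. Hence $\capa(B)\le(1+3K\sqrt k)\,\E p\le4K\sqrt k\,\beta_k(B)$. \qed

\subsection{Proof of Lemma~\ref{lem:mixing}}\label{app:mixing}

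First let $n=1$, and put $Hg(u)=\E[g(o)\mid u]$. Given $u$, each of the six orders has probability at least $u^2(1-u)^2/2$. Let $q=\tau/(1-\tau)\le\frac13$. The reverse H\"older inequality gives $\E[\varphi\cdot Hg]\ge\|\varphi\|_\tau\|Hg\|_{-q}$. So it suffices to find $\tau$ such that
\begin{equation}\label{eq:rev}
\|Hg\|_{-q}\ge\|g\|_\tau
\end{equation}
for all $g$ in the compact set $\Delta=\{g\ge0:\E g=1\}\subset\R^6$.

Consider first $g=1+h$ with $h$ small. Uniformly in $\tau\in(0,\frac14]$,
\[
\log\|g\|_\tau=-\tfrac{1-\tau}2\,\E h^2+O(\|h\|_\infty^3),\qquad
\log\|Hg\|_{-q}=-\tfrac{1+q}2\,\E(Hh)^2+O(\|h\|_\infty^3).
\]
All orders have positive conditional probability for $0<u<1$. So Jensen's inequality is strict for nonconstant functions, and by compactness there is $\kappa<1$ with $\E(Hh)^2\le\kappa\,\E h^2$ whenever $\E h=0$. Hence \eqref{eq:rev} holds on a fixed open neighborhood $\mathcal N$ of $g=1$ in $\Delta$, for all small $\tau$.

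For fixed $\tau$, the difference $\|Hg\|_{-q}-\|g\|_\tau$ is continuous on $\Delta$ by dominated convergence, because $\max g\ge1$ implies $(Hg)^{-q}\le2(u(1-u))^{-2/3}$. As $\tau\downarrow0$, this difference increases to $\exp\E\log Hg-\exp\E\log g$. The limit is positive for every $g\ne1$: by strict Jensen if $g>0$, and because the second term vanishes if $g$ has a zero. So the open sets on which the difference is positive increase as $\tau\downarrow0$ and cover the compact set $\Delta\setminus\mathcal N$. One of them covers it alone, which proves \eqref{eq:rev} for a suitable $\tau$.

For general $n$, use induction. Condition on the last voter's pair $(u_n,o_n)$, apply the inequality to the other voters, and then apply the case $n=1$:
\[
\E[\varphi(u)g(o)]\ge\E\big[\|\varphi(\cdot,u_n)\|_\tau\,\|g(\cdot,o_n)\|_\tau\big]\ge\|\varphi\|_\tau\|g\|_\tau .
\]
This completes the proof. \qed

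\end{document}
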